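# On the order of vanishing and the weak main conjecture of Mazur and Tate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullach and Honnor state a theorem on the order of vanishing of Mazur–Tate elements and on the weak main conjecture. We give a short proof of the first assertion under fewer hypotheses. We show that the second is false as stated, and we prove it under an additional local condition. The case of the equivariant Tamagawa Number Conjecture that is needed is proved along the way.

## 1 Introduction

### 1.1 The conjectures and the main results

Let $E/\mathbb Q$ be an elliptic curve with conductor $N$, newform $f=\sum a_nq^n$ and Néron periods $\Omega^\pm$. Define rational numbers $[a]^\pm$ by $2\pi\int_0^\infty f(a+i\tau)\,d\tau=[a]^+\Omega^++[a]^-\Omega^-$. With $F_m=\mathbb Q(\zeta_m)$ and $G_m=\mathrm{Gal}(F_m/\mathbb Q)$, put
$$\theta_m=\sum_{a\in(\mathbb Z/m)^\times}\big([a/m]^++[a/m]^-\big)\sigma_a\in\mathbb Q[G_m].$$
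For an abelian field $K$ with conductor $m$ and Galois group $G$, the Mazur–Tate element $\theta_K$ is the image of $\theta_m$ in $\mathbb Q[G]$.

Fix a prime $p$. Let $I\subset\mathbb Z_p[G]$ be the augmentation ideal, and $\#$ the involution $\sigma\mapsto\sigma^{-1}$. Let $\mathrm{Sel}_K^\vee$ be the Pontryagin dual of the $p$-primary Selmer group of $E/K$, with the contragredient action. Write $\mathrm{sp}(m)$ for the number of split multiplicative primes dividing $m$. In the formulation of [BH], the $p$-parts of the conjectures of [MT] are as follows.

**Conjecture 1.1.**

(a) (order of vanishing) $\theta_K\in I^{\mathrm{rk}\,E(\mathbb Q)+\mathrm{sp}(m)}$.

(b) (weak main conjecture) $\theta_K\in\mathrm{Fitt}^0_{\mathbb Z_p[G]}(\mathrm{Sel}_K^\vee)$.

The first of the next two hypotheses is assumed throughout. The second is used only for the weak main conjecture.

**Hypothesis 1.2.** We have $p>3$, and the image of Galois in $\mathrm{Aut}(T_pE)$ contains $\mathrm{SL}_2(\mathbb Z_p)$.

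**Hypothesis 1.3.** Let $v\mid\ell$ be any place of $K$ whose ramification index over $\mathbb Q$ is divisible by $p$.

(i) If $\ell\nmid pN$, then $\widetilde E(k_v)[p]$ is cyclic, where $k_v$ is the residue field.

(ii) If $\ell=p$, then $E_0(K_v^0)[p]=0$, where $K_v^0$ is the maximal unramified subextension of $K_v/\mathbb Q_p$ and $E_0$ denotes the points of non-singular reduction.

Put $r=\mathrm{rk}_{\mathbb Z_p}\mathrm{Sel}_{\mathbb Q}^\vee$. Let $C$ be the set of primes $\ell\neq p$ such that either

- $\ell\nmid N$, $\ell\,\|\,m$, $a_\ell=2$ and $\ell\not\equiv1\bmod p$, or
- $\ell\mid N$, $\ell^2\mid m$ and $a_\ell=0$.

**Theorem 1.4.** Let $K$ be an abelian field of conductor $m$.

(a) $\theta_K\in I^{\,r+\mathrm{sp}(m)+2|C|}$.

(b) If Hypothesis 1.3 holds, then $\theta_K^\#\in\mathrm{Fitt}^0_{\mathbb Z_p[G]}(\mathrm{Sel}_K^\vee)$.

The first main theorem of [BH] asserts both containments without Hypothesis 1.3. In its place it makes two assumptions at $p$, both of which hold when $p$ is unramified in $K$. The second containment cannot be proved in that generality.

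**Theorem 1.5.** Suppose that $L(E,1)/\Omega^+$ is a $p$-adic unit. There is a set of primes $\ell\nmid pN$ of positive density with the following property. If $K\subseteq F_\ell$ and $p\mid[K:\mathbb Q]$, then neither $\theta_K$ nor $\theta_K^\#$ lies in $\mathrm{Fitt}^0_{\mathbb Z_p[G]}(\mathrm{Sel}_K^\vee)$.

For example, $E=X_0(11)$ has $L(E,1)/\Omega^+=1/5$ and satisfies Hypothesis 1.2 for every $p\ge7$ [Se].

**Remark 1.6.**

(a) Theorem 1.4(a) contains the order-of-vanishing statement of [BH], and removes their two assumptions at $p$. We read that statement with the definitions used in its proof. The introduction of [BH] prints $K$ for $\mathbb Q$ in the definition of $r$, and $a_\ell=1$ for $a_\ell=2$. The set $C$ contains all the primes counted by their $c^{(p)}(K)$.

(b) Theorem 1.4(b) also dispenses with those two assumptions, but it adds Hypothesis 1.3. Theorem 1.5 shows that condition (i) cannot be dropped. For condition (ii), see Remark 4.2.

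(c) The leading-term congruence, which is the second main theorem of [BH], is not treated here.

Before [BH], the contribution of the rank to Conjecture 1.1(a) had been studied by Ota [Ota], and that of the split primes by Bergunde and Gehrmann [BG]. Cases of Conjecture 1.1(b) are due to Kurihara [Ku], Kim and Kurihara [KK], and Kataoka [Kk1, Kk2]. Hypothesis 1.3(i) is essentially condition $(\star)$ in [Kk1, Thm. 1.8].

### 1.2 Outline of the argument

The general plan is that of [BH]. One writes $\theta_K$ as a pairing of Kato's class with a local element, and one shows that Kato's class comes from a determinant.

For the second step, [BH] quotes a theorem of Bullach and Burns [BB], which rests on a theory of Kolyvagin and Stark systems for Selmer complexes. We prove it directly in §3. Galois cohomology is computed by an $n\times(n+1)$ matrix $A$, and the claim is that Kato's class is a multiple of the vector of maximal minors of $A$. The norm relations deform this class into a kernel vector of a sufficiently generic deformation of $A$. For such a matrix, every kernel vector is a multiple of the vector of minors.

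Theorem 1.4 then follows by row operations on $A$. In particular, we need no exterior biduals and no Iwasawa theory of the multiplicative group.

Several ingredients have earlier sources.

- The local element is due to Kurihara [Ku] and Otsuki [Ots], and the use of Honda theory follows Kobayashi [Ko]. Lemma 2.2 and the expansion in §5.2 are versions of arguments in [Ots] and [BH].
- The vector of minors is the basic element of Burns and Sano [BS].
- The polynomial built in §3.3 is in effect the generating function of a Kolyvagin system, and Lemma 3.2 is a standard argument from that theory [MR]. The passage to the limit is a patching argument (compare [Sw]).
- Sakamoto and Kurihara [SK] prove a closely related determinant theorem, over $p$-extensions unramified at the bad primes, by means of Kolyvagin systems. They divide the height-one primes as we do in §3.4, and they also remove the local error at $p$ by enlarging the decomposition group.
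- Appendix A combines the Hilbert–Burch argument with the dimension count for 1-generic matrices [Ei].

### 1.3 Notation

Put $T=T_pE$. Let $\mathbf 1_N(\ell)$ be $0$ if $\ell\mid N$ and $1$ otherwise, and set
$$\mathrm{Eul}_\ell(Z)=1-a_\ell\ell^{-1}Z+\mathbf 1_N(\ell)\ell^{-1}Z^2=\Big(\sum_{i\ge0}a_{\ell^i}\ell^{-i}Z^i\Big)^{-1}.$$
Let $\sigma_\ell$ raise roots of unity of order prime to $\ell$ to the $\ell$-th power, and fix $\mu_{\ell^\infty}$. Since $\mathrm{Eul}_\ell$ has no zero of absolute value $1$, the element $\mathrm{Eul}_\ell(\sigma_\ell)$ is invertible in $\mathbb Q[G]$. We write $\mathcal I_\ell\subseteq G$ for the inertia group and $\mathrm N_\ell$ for the sum of its elements.

A *component* of a group ring is a local direct factor $R$. The *principal* component is the one with non-zero augmentation. For every other component, $IR=R$.

Put $K_p=K\otimes\mathbb Q_p$, and let $E(K_p)$ be the $p$-adic completion of $\bigoplus_{v\mid p}E(K_v)$. It contains the group $\widehat E(K_p)$ of points of the formal group of a minimal model over $\mathbb Z$. The formal logarithm extends to $\log:E(K_p)\to K_p$.

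The letter $S$ denotes a finite set of primes containing the divisors of $pN$, and $\mathbb Z_S=\mathbb Z[1/S]$. Hypothesis 1.2 gives $E(K)[p]=0$ for every abelian $K$. We use local and global duality freely [Ne].

## 2 Mazur–Tate elements and local points

In this section we express $\theta_m$ through Kato's class, and we control the denominators of the local element that appears.

### 2.1 Kato's classes

**Theorem 2.1 (Kato).** For abelian fields $K$ unramified outside $S$ there are classes $z=z_{K,S}\in H^1(\mathcal O_{K,S},T)$ with the following properties. They are compatible with corestriction. Adding a prime $q$ to $S$ multiplies $z$ by $\mathrm{Eul}_q(\sigma_q^{-1})$. For every character $\chi$ of $G$,
$$\sum_{\sigma\in G}\chi(\sigma)\,\sigma(\exp^*z)=L_S(E,\chi,1)/\Omega^{\chi(-1)},$$
where the dual exponential $\exp^*z\in K_p$ is taken with respect to the Néron differential.

See [Ka, §§8, 9, 12], and [Kk1, Thm. 6.1] for the normalisation. This is also the form used in [BH].

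Let $B$ be a profinite commutative $\mathbb Z_p$-algebra with a continuous character $\Psi:G_{\mathbb Q}\to B^\times$ unramified outside $S$. For a $B$-module $M$, let $T_M$ be $T\otimes M$ with $g$ acting as $g\otimes\Psi(g)$. For group rings we take the tautological character. Shapiro's lemma then identifies $H^1(\mathbb Z_S,T_{\mathbb Z_p[G]})$ with $H^1(\mathcal O_{K,S},T)$, with the action twisted by $\#$. We obtain classes $z_S\in H^1(\mathbb Z_S,T_B)$, functorial in $B$, such that
$$z_{S\cup\{q\}}=\mathrm{Eul}_q(\Psi(\mathrm{Frob}_q))\,z_S.\tag{1}$$

For $x\in K_p$ put
$$\langle z,x\rangle=\sum_{\sigma\in G}\mathrm{Tr}_{K_p/\mathbb Q_p}(\exp^*z\cdot\sigma x)\,\sigma^{-1}.$$
This is $\mathbb Q_p[G]$-linear in $x$. Its projection to a subfield is the corresponding pairing with the trace of $x$. If $x=\log P$, it is the cup product of $z$ with the Kummer class of $P$ [BK, §3].

### 2.2 A formula for $\theta_m$

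Write $m=dp^t$ with $p\nmid d$, and let $S$ be the set of primes dividing $pNm$. Factor $\zeta_m=\prod_{\ell\in S}\xi_\ell$, where $\xi_\ell$ has order $\ell^e$ and $e=\mathrm{ord}_\ell(m)$.

We define $\nu_\ell$ and elements $h_i\in\mathbb Z[1/\ell][\mathcal I_\ell]$ with $h_i\nu_\ell=\xi_\ell^{\ell^i}$ for all $i\ge0$. If $e=0$, take $\nu_\ell=h_i=1$. If $e\ge1$, let $\pi_j$ be the idempotent of $\mathrm{Gal}(F_m/F_{m\ell^{j-e}})$ for $1\le j\le e$, let $\pi_0=0$, and take
$$\nu_\ell=\sum_{i<e}\xi_\ell^{\ell^i},\qquad h_i=\pi_{e-i}-\pi_{e-i-1}\ \ (i<e),\qquad h_i=-\ell^{1-e}\mathrm N_\ell\ \ (i\ge e).$$
It follows that $\nu=\prod_{\ell\ne p}\nu_\ell$ is a basis of $W=\mathbb Z[\zeta_d]\otimes\mathbb Z_p$ over $\mathbb Z_p[G_d]$. Put
$$u_\ell=\sum_{i\ge0}a_{\ell^i}\ell^{-i}\sigma_\ell^ih_i=\frac{h_e}{\mathrm{Eul}_\ell(\sigma_\ell)}+\sum_{i<e}a_{\ell^i}\ell^{-i}\sigma_\ell^i(h_i-h_e)\in\mathbb Q[G_m],$$
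where the series converges in $\mathbb R[G_m]$. With $\xi=\xi_p$, we have $u_p(\nu\nu_p)=x_0+x_1$, where
$$x_0=\mathrm{Eul}_p(\sigma_p)^{-1}\nu,\qquad x_1=\sum_{i<t}a_{p^i}p^{-i}\sigma_p^i(\nu)\,(\xi^{p^i}-1).$$

**Lemma 2.2.**

(a) $\theta_m^\#=\big(\prod_{\ell\in S\setminus\{p\}}u_\ell\big)\langle z,x_0+x_1\rangle$.

(b) If $\ell\neq p$, then $u_\ell\in\mathbb Z_p[G_m]+\mathbb Z_p[G_m]\,\mathrm N_\ell/\mathrm{Eul}_\ell(\sigma_\ell)$.

(c) If $\ell\mid m$ is split multiplicative, then $u_\ell$ has augmentation zero. For $\ell=p$ this gives $\mathrm{Tr}_{F_m/\mathbb Q}(x_0+x_1)=0$.

(d) If $\ell\in C$, then the principal component of $u_\ell$ lies in $I^2$.

*Proof.* For a character $\chi$ of $G_m$, the number $\Omega^{\chi(-1)}\chi(\theta_m^\#)$ is the value at $s=1$ of $\sum_na_nn^{-s}\sum_a\bar\chi(a)\zeta_m^{an}$. Split $n$ into its $S$-part and its prime-to-$S$ part. The value becomes $L_S(E,\chi,1)\sum_a\bar\chi(a)\sigma_a(x)$, where $x=\sum a_nn^{-1}\zeta_m^n$ is summed over the $n$ supported on $S$. By Theorem 2.1 this equals $\Omega^{\chi(-1)}\chi(\langle z,x\rangle)$. Since $x=\prod_\ell u_\ell\cdot\prod_\ell\nu_\ell$, claim (a) follows.

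Claim (b) is clear from the second expression for $u_\ell$. In (c) the augmentation is $\ell^{1-e}+(1-\ell)\sum_{i\ge e}\ell^{-i}=0$.

For (d), elements of order prime to $p$ are trivial in the principal component. In the additive case, $u_\ell=1-\pi_{e-1}$ therefore maps to $0$. In the good case, $h_0\mapsto1$ and $h_1\mapsto1-\ell$, so $u_\ell\mapsto(1-\sigma_\ell)^2/\mathrm{Eul}_\ell(\sigma_\ell)$. The denominator has augmentation $(\ell-1)/\ell$, so it is a unit. ∎

### 2.3 Admissible elements

The elements $x_0$ and $x_1$ need not be logarithms of points. A weaker property suffices.

Let $R$ be $\mathbb Z_p[G]$ or one of its components, and let $\alpha,\beta\in R$ with $\alpha$ a non-zero-divisor. Let $M(\alpha,\beta)$ be the $R$-module with generators $P,Q$ and the single relation $\beta P=\alpha Q$. Its torsion subgroup is dual to $\mathrm{Ext}^1_R(M(\alpha,\beta),R)=R/(\alpha,\beta)$.

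**Definition 2.3.** An element $x$ of the $R$-component of $K_p$ is *admissible* if there is an $R$-linear map $M(\alpha,\beta)\to E(K_p)$, injective on torsion, such that $x\in R\cdot\alpha^{-1}\log P$.

Logarithms of points are admissible, with $\alpha=1$ and $\beta=0$. Conversely, if $(\alpha,\beta)=R$ then $x$ is a logarithm, because $\log Q=\beta\alpha^{-1}\log P$.

**Proposition 2.4.** Let $K\subseteq F_m$, and let $R$ be a component of $\mathbb Z_p[G]$.

(a) The $R$-component of $\mathrm{Tr}_{F_m/K}x_0$ is admissible if $K$ satisfies Hypothesis 1.3(ii). In particular, this holds if $p\nmid|\mathcal I_p|$.

(b) The $R$-component of $\mathrm{Tr}_{F_m/K}x_1$ is admissible. If $R$ is principal, it lies in $\log\widehat E(K_p)$.

*Proof of (a).* Let $F=K^{\mathcal I_p}$ and $R_F=\mathbb Z_p[\mathrm{Gal}(F/\mathbb Q)]$. Let $\nu_F$ be an $R_F$-basis of $\mathcal O_F\otimes\mathbb Z_p$, and put $\alpha=p\,\mathrm{Eul}_p(\sigma_p)$. The module $\widehat E(F_p)$ is free on a point $P$ with $\log P=p\nu_F$. Thus $\mathrm{Tr}\,x_0\in R_F\,\alpha^{-1}\log P$.

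Moreover, $E_0(F_p)/\widehat E(F_p)\cong R_F/\alpha$:

- In the supersingular and multiplicative cases both sides vanish.
- In the additive case both sides are $R_F/p$.
- In the ordinary case $\sigma_p$ acts on $\widetilde E[p^\infty]\cong\mathbb Q_p/\mathbb Z_p$ by the unit root $u$, and $\alpha$ is a unit multiple of $\sigma_p-u$.

Hence $E_0(F_p)\cong M(\alpha,\beta)$ for some $\beta\in R_F$. If $p\nmid|\mathcal I_p|$, then $R$ is either a component of $R_F$ or annihilates $F_p$, and we are done. Otherwise $E_0(F_p)$ is torsion-free by hypothesis. Then $(\alpha,\beta)=R_F$, so $\mathrm{Tr}\,x_0$ is a logarithm. ∎

*Proof of (b).* The module $M=M(\alpha,\beta)$ has a free resolution of length one. For every subgroup $H$, the norm therefore gives an isomorphism $M_H\cong M^H$. So admissibility is preserved by traces, and we may assume that $K=F_m$ and $t\ge1$.

Let $G_d\times\mathbb Z_p^\times$ act on $W[[X]]$ through $W$ and through $1+X\mapsto(1+X)^a$. Let $\varphi$ act by $\sigma_p$ on $W$ and by $1+X\mapsto(1+X)^p$. Honda's theorem ([Ho1, Thm. 5], [Ho2, Thm. 9]) states that
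$$p\log(X)-a_p\log(X^p)+\mathbf 1_N(p)\log(X^{p^2})\in p\mathbb Z_p[[X]].$$
Since $\log$ has integral derivative, $y\equiv y'\bmod p$ implies $\log y\equiv\log y'\bmod p$. As $\varphi y\equiv y^p$, we get an equivariant homomorphism
$$\mathcal L=\mathrm{Eul}_p(\varphi)\circ\log:\ \widehat E(XW[[X]])\to XW[[X]].$$
On the $k$-th graded piece it is $\mathrm{Eul}_p(p^k\sigma_p)$. This is invertible for $k\ge2$, and also for $k=1$ if $p\mid a_p$.

The idempotent $e_R$ of $R$ involves only group elements of order prime to $p$, so it acts on power series. Put $g=e_R(\nu X)$. If $i\ge t$, then $\varphi^i$ of any series without constant term vanishes at $\xi-1$. Hence $\mathcal Ly=g$ implies $\log y(\xi-1)=e_Rx_1$.

Such a $y$ exists if $p\mid a_p$. It also exists if $\mu_{p-1}$ does not act on $R$ by the Teichmüller character, since then $g\in X^2W[[X]]$. This covers the principal component.

In the remaining case, let $u$ be the unit root of $Z^2-a_pZ+\mathbf 1_N(p)p$. Then $\mathrm{Eul}_p(\varphi)=(1-u\varphi/p)(1-\mathbf 1_N(p)\varphi/u)$, and the second factor is invertible on each graded piece. So $\mathcal L'=(1-u\varphi/p)\circ\log$ also has integral values. It is bijective on series divisible by $X^2$, and it multiplies the linear coefficient by $\beta=1-u\sigma_p$.

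Let $\gamma$ be the group element $1+p\in\mathbb Z_p^\times$, and put $\alpha=\gamma-(1+p)$, which kills linear coefficients. In the $e_R$-part we find $y_P\equiv0$ and $y_Q\equiv g\bmod X^2$ with
$$\mathcal L'y_P=\alpha g,\qquad\mathcal L'y_Q=\beta g.$$
Then $\beta y_P=\alpha y_Q$, since both are divisible by $X^2$ and have the same image. Evaluation at $\xi-1$ gives a map $M=M(\alpha,\beta)\to\widehat E(K_p)$.

Put $x'_j=\sum_{i\ge0}(u/p)^i(\varphi^{i+j}g)(\xi-1)$. Then $\log P=\alpha x'_0$ and $e_Rx_1=\sum_{j<t}(\mathbf 1_N(p)/u)^jx'_j$. Since $e_R$ kills constants, $g$ is a combination of powers $(1+X)^a$ with $a\in\mathbb Z_p^\times$. Therefore
$$\sum_{\zeta\in\mu_p}g(\zeta(1+X)-1)=0.\tag{2}$$
For $j\le t-2$, the trace of $x'_j$ from $F_{m/p^j}$ to $F_{m/p^{j+1}}$ is thus $ux'_{j+1}$. Hence $e_Rx_1\in Rx_0'$.

It remains to prove injectivity on torsion. For $y\in\{y_P,y_Q\}$ we have, in the formal group,
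$$\sum_{\zeta\in\mu_p}y(\zeta(1+X)-1)=[u]\varphi y.$$
Indeed, by (2) the difference has logarithm zero, so it is a constant in the torsion-free group $\widehat E(pW)$.

Let $H=\mathrm{Gal}(F_m/F_{dp})$, and let $\mathfrak m$ be the radical of $W[\zeta_p]$. The last identity shows that $\mathrm{Tr}_HP\in\mathfrak m^2$, and that $\mathrm{Tr}_HQ$ generates $e_R(\mathfrak m/\mathfrak m^2)\cong R_H/p=R_H/\alpha$.

Suppose that the kernel contains non-zero torsion. As $H$ is a $p$-group, it contains a non-zero torsion element of $M^H$. This is the norm of a torsion element $aP+bQ$ of $M_H$. Reducing modulo $\mathfrak m^2$ gives $b\in\alpha R_H$. Then $aP+bQ$ lies in the free module $R_HP$, so it is zero. This is a contradiction. ∎

## 3 Determinants and the equivariant Tamagawa Number Conjecture

In this section we show that Kato's class is a multiple of a vector of minors.

### 3.1 The matrix of Galois cohomology

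Let $B$ be complete, local and Noetherian, with finite residue field $\mathbb F$. The complex $\mathrm R\Gamma(\mathbb Z_S,T_B)$ is perfect and commutes with derived base change [FK, Prop. 1.6.5]. Since $H^0(\mathbb Z_S,T_{\mathbb F})=0$, the Euler characteristic formula shows that it is represented by
$$B^{n+1}\xrightarrow{\ A\ }B^n$$
in degrees $1$ and $2$. Let $X$ be the module of row vectors of length $n+1$ modulo the rows of $A$. Then, functorially in $M$,
$$H^1(\mathbb Z_S,T_M)=\mathrm{Hom}_B(X,M).\tag{3}$$
In particular, this functor is left exact.

Define $\delta_A\in\ker A$ by $\rho\,\delta_A=\det\binom A\rho$ for all rows $\rho$. The submodule $B\delta_A$ of $H^1$ commutes with base change. It does not depend on the representative, since two representatives differ by trivial summands and changes of basis.

**Theorem 3.1.** Let $S$ contain the primes dividing $d$, and let $\Lambda$ be a component of $\mathbb Z_p[[\mathrm{Gal}(F_{dp^\infty}/\mathbb Q)]]$. Then $z_S\in\Lambda\delta_A$. By base change, the same holds for every component of $\mathbb Z_p[G]$.

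The proof is completed in §3.4. For the rest of this section, $A$ and $X$ refer to $\Lambda$.

### 3.2 A choice of Frobenius elements

Let $X^\dagger$ be the analogue of $X$ for $\Psi^{-1}$. The Weil pairing and Poitou–Tate duality give an exact sequence
$$X^\dagger\to H^2(\mathbb Z_S,T_\Lambda)\to\bigoplus_{\ell\in S}H^2(\mathbb Q_\ell,T_\Lambda)\to0.\tag{4}$$

Fix a basis of $T$, and write cocycles as pairs $\eta=(\eta_1,\eta_2)$. Let $\mathcal T$ be the set of $g\in G_{\mathbb Q^{\rm ab}}$ that act on $T$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $g\in\mathcal T$, the value $\eta_2(g)$ depends only on the class of $\eta$. By (3) it is given by evaluation at an element $\mathrm{ev}_g\in X$. Define $\mathrm{ev}_g^\dagger\in X^\dagger$ in the same way.

**Lemma 3.2.** There are $g_1,\dots,g_s\in\mathcal T$ with the following property. For all proper submodules $X'\subset X$ and $X''\subset X^\dagger$, some $i$ has $\mathrm{ev}_{g_i}\notin X'$ and $\mathrm{ev}^\dagger_{g_i}\notin X''$.

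*Proof.* We may take $X'$ and $X''$ maximal. They are then the kernels of non-zero classes $\eta$ and $\eta^\dagger$ with coefficients in $\mathbb F$. There are finitely many such pairs, so it suffices to treat one.

Let $L=\mathbb Q^{\rm ab}(E[p^\infty])$. Since $\mathrm{SL}_2(\mathbb Z_p)$ is perfect, it equals $\mathrm{Gal}(L/\mathbb Q^{\rm ab})$, and $\mathcal T$ is a coset of $G_L$. The element $-1$ is central in $\mathrm{Gal}(L/\mathbb Q)$ and acts on the coefficients as $-1$. Hence restriction to $G_L$ is injective on $H^1$.

So $\eta(G_L)$ is a non-zero $\mathrm{SL}_2(\mathbb F_p)$-stable subgroup of $\mathbb F^2$, and $\eta_2|_{G_L}$ is a non-zero homomorphism. Thus $\eta_2$ vanishes on at most a proportion $1/p$ of $\mathcal T$. The same holds for $\eta_2^\dagger$, so some $g\in\mathcal T$ avoids both zero sets. ∎

Choose rows $\rho_i$ representing $\mathrm{ev}_{g_i}$. Choose columns $U_i\in\Lambda^n$ representing the images of $\mathrm{ev}^\dagger_{g_i}$ under (4).

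### 3.3 Deforming Kato's class

**Proposition 3.3.** Over $\Lambda[[\varepsilon_1,\dots,\varepsilon_s]]$ there are a matrix $A(\varepsilon)$ and a vector $z(\varepsilon)$ such that
$$A(\varepsilon)\equiv A-\sum_i\varepsilon_iU_i\rho_i\bmod(\varepsilon)^2,\qquad A(\varepsilon)z(\varepsilon)=0,\qquad z(0)=z_S.$$

*Proof.* Let $U$ have columns $U_i$, let $V$ have rows $\rho_i$, and put $\mathcal E=\mathrm{diag}(\varepsilon_i)$. It suffices to find an $s\times s$ matrix $D$ over $\Lambda$, and polynomial vectors $z(\varepsilon)$ and $b(\varepsilon)$ of degree at most $s$, such that
$$Az(\varepsilon)+Ub(\varepsilon)=0,\qquad b(\varepsilon)+\mathcal E\big(Vz(\varepsilon)+Db(\varepsilon)\big)=0,\qquad z(0)=z_S.\tag{5}$$
We can then take $A(\varepsilon)=A-U(1+\mathcal ED)^{-1}\mathcal EV$.

Let $\gamma$ be the generator of $\mathrm{Gal}(F_{dp^\infty}/F_{dp})$ with cyclotomic character $1+p$. By compactness, it suffices to solve (5) over $\Lambda_k=\Lambda/(p^k,\gamma^{p^k}-1)$ for each $k$. This ring is a finite complete intersection, hence self-injective.

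*Step 1: auxiliary primes.* Lift $\gamma$ to an element $\tilde\gamma\in G_{\mathbb Q}$ that generates a pro-$p$ group. Choose $j\ge k$ so large that:

- $\binom Ma\equiv0\bmod p^k$ whenever $p^j\mid M$ and $1\le a\le s+2$;
- $\tilde\gamma^{p^j}$ acts trivially on $T/p^k$;
- the finitely many cocycles on $\mathbb Z_S$ with values in $T\otimes\Lambda_k(\Psi^{\pm1})$ vanish at $\tilde\gamma^{p^j}$.

Put $y=\gamma^{p^j}-1$. By Chebotarev's theorem there are distinct primes $q_i\notin S$ with Frobenius elements $\phi_i$ so close to $g_i\tilde\gamma^{p^j}$ that:

- $q_i\equiv1\bmod p^j$;
- $\Psi(\phi_i)\equiv1+y\bmod(p^k,y^2)$;
- $\phi_i$ and $g_i$ agree on $T/p^k$ and under all the cocycles above.

Choose surjections $\chi_i:G_{\mathbb Q}\to\mathbb Z/p^j$ of conductor $q_i$, and inertia elements $\tau_i$ at $q_i$ with $\chi_i(\tau_i)=1$. Put $S'=S\cup\{q_1,\dots,q_s\}$.

Filter $(\Lambda/p^k)[t_1,\dots,t_s]$ by giving $y$ weight $1$ and each $t_i$ weight $2$. Since $y$ is a non-zero-divisor, the graded ring is a polynomial ring in $y,t_1,\dots,t_s$ over $\Lambda/(p^k,y)$. Let $B$ be the quotient by $\mathrm{Fil}^{2s+3}$, with the character $\Psi'=\Psi\prod_i(1+t_i)^{\chi_i}$.

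Write $\Psi'(\phi_i)=1+y_i$, so that $y_i\equiv y\bmod\mathrm{Fil}^2$. As $q_i\equiv1$ and $a_{q_i}\equiv2\bmod p^k$, we have $\mathrm{Eul}_{q_i}(\Psi'(\phi_i))=y_i^2$.

*Step 2: the leading term.* For $J\subseteq\{1,\dots,s\}$, let $B_J=B/(t_i:i\notin J)$. Let $z_J$ be Kato's class over $B_J$ for the set $S\cup\{q_i:i\in J\}$. We claim that $z_J$ vanishes over $B_J/\mathrm{Fil}^{2|J|}$.

For $i\in J$, relation (1) shows that $z_J$ maps to $y_i^2z_{J\setminus\{i\}}$. By induction, this vanishes over $B_{J\setminus\{i\}}/\mathrm{Fil}^{2|J|}$. The map
$$B_J/\mathrm{Fil}^{2|J|}\to\bigoplus_{i\in J}B_{J\setminus\{i\}}/\mathrm{Fil}^{2|J|}$$
is injective, because $\prod_{i\in J}t_i$ has weight $2|J|$. The claim follows from left exactness.

So $z_{S'}\in H^1(\mathbb Z_{S'},T_B)$ is represented by a cocycle $\eta$ with values in $T\otimes\mathrm{Fil}^{2s}$. Take its part of weight $2s$, set the graded variables to $y=1$ and $t_i=\varepsilon_i$, and map the coefficients to $\Lambda_k$. This gives a polynomial $\kappa(\varepsilon)$ of degree at most $s$ with coefficients in $H^1(\mathbb Z_{S'},T_{\Lambda_k})$. Over $B_\emptyset$ the class of $\eta$ is $\prod_iy_i^2\cdot z_S$, so $\kappa(0)=z_S$.

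*Step 3: a relation at $q_i$.* The cocycle $\eta$ defines an affine action of Galois on $T_B$, in which inertia at $q_i$ acts through a $p$-group. The binomial congruences show that $\tau_i^{q_i-1}$ acts trivially. By the tame relation, the actions of $\tau_i$ and $\phi_i$ commute. This means $(\tau_i-1)\eta(\phi_i)=(\phi_i-1)\eta(\tau_i)$, that is,
$$t_i\eta_1(\phi_i)=y_i\eta_1(\tau_i)+(1+y_i)\eta_2(\tau_i),\qquad t_i\eta_2(\phi_i)=y_i\eta_2(\tau_i).$$
Eliminating $\eta_2(\tau_i)$ gives $y^2\eta_1(\tau_i)+t_i\eta_2(\phi_i)=0$ in weight $2s+2$. Hence
$$\kappa(\varepsilon)_1(\tau_i)+\varepsilon_i\,\kappa(\varepsilon)_2(\phi_i)=0.\tag{6}$$

*Step 4: passage to matrices.* The cone of $\mathrm R\Gamma(\mathbb Z_S,T_{\Lambda_k})\to\mathrm R\Gamma(\mathbb Z_{S'},T_{\Lambda_k})$ is the sum of the complexes $\phi_i-1:T_{\Lambda_k}(-1)\to T_{\Lambda_k}(-1)$, placed in degrees $1$ and $2$. Each is isomorphic to $\Lambda_k[-1]\oplus\Lambda_k[-2]$, with $b_i=\eta_1(\tau_i)$ as the coordinate on $H^1$.

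Under local duality, the class with $b_i=1$ pairs with an unramified class $\eta^\dagger$ to give a unit multiple of $\eta_2^\dagger(\phi_i)$. By the compatibility of local and global duality, its image under the connecting map to $H^2(\mathbb Z_S,T_{\Lambda_k})$ is a unit multiple of $U_i$. We remove the unit by rescaling $b_i$ and $\varepsilon_i$ together, which preserves (6). Thus
$$H^1(\mathbb Z_{S'},T_{\Lambda_k})=\{(x,b)\in\Lambda_k^{n+1}\oplus\Lambda_k^s:Ax+Ub=0\}.$$

On the submodule $b=0$, the functional $\eta\mapsto\eta_2(\phi_i)$ equals $\rho_ix$. By self-injectivity, on the whole module it equals $\rho_ix+(Db)_i$ for some matrix $D$. Write $\kappa(\varepsilon)=(z(\varepsilon),b(\varepsilon))$. Then (6) gives (5). ∎

### 3.4 The proof of Theorem 3.1

*Primes not containing $p$.* We use the following results of Kato for a newform $g$ [Ka, Thms. 12.4 and 12.5]. Let $\mathbf H^i$ be the Iwasawa cohomology of its rational $p$-adic representation over $\mathbb Z[\mu_{p^\infty},1/p]$.

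- The module $\mathbf H^2$ is torsion, and $\mathbf H^1$ is free of rank one.
- There is a zeta element in $\mathbf H^1$, characterised by its dual exponentials, which are the twisted $L$-values of $g$ without the Euler factor at $p$.
- At a height-one prime not containing $p$, the length of $\mathbf H^2$ is at most the length of $\mathbf H^1$ modulo the zeta element, plus the length of the local $\mathbf H^2$ at $p$.
- This local term vanishes if $g$ has potentially good reduction at $p$.

Apply these to the twists $g$ of $f$ by characters of $G_d$. Comparing dual exponentials, the corresponding part of $z_S$ is the zeta element multiplied by a non-zero constant and by the Euler factors of $g$ at $S\setminus\{p\}$. Passing from $\mathbb Z[1/p]$ to $\mathbb Z_S$ leaves $\mathbf H^1$ unchanged. It enlarges $\mathbf H^2$ by local terms whose characteristic ideals are these same Euler factors.

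Hence $z_S=c\,\delta_A$ for a unique $c$ in the total ring of fractions of $\Lambda$. Let $\mathfrak p\not\ni p$ have height one. Over the discrete valuation ring $\Lambda_{\mathfrak p}$, the modules $H^1/\Lambda\delta_A$ and $H^2$ have the same length. So
$$\mathrm{ord}_{\mathfrak p}(c)\ge-\mathrm{length}\,H^2(\mathbb Q_p,T_\Lambda)_{\mathfrak p}.\tag{7}$$

*The prime containing $p$.* Let $\mathfrak p\ni p$ have height one. Every prime is finitely decomposed in $F_{dp^\infty}$, so the local terms in (4) are finitely generated over $\mathbb Z_p$. They therefore vanish at $\mathfrak p$, and $X^\dagger_{\mathfrak p}$ surjects onto $H^2(\mathbb Z_S,T_\Lambda)_{\mathfrak p}$.

Over an extension of the residue field of $\mathfrak p$, take non-zero vectors with $Av=0$ and $v^*A=0$. They define non-zero homomorphisms on $X$ and on $X^\dagger$. Lemma 3.2, applied to the two kernels, gives an $i$ with $(v^*U_i)(\rho_iv)\ne0$.

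Lemma A.1 and Proposition 3.3 now show that $z(\varepsilon)\in\Lambda_{\mathfrak p}[[\varepsilon]]\,\delta_{A(\varepsilon)}$. Setting $\varepsilon=0$ gives $c\in\Lambda_{\mathfrak p}$.

The ring $\Lambda$ is Cohen–Macaulay, so integrality can be checked at primes of height one. This proves the theorem if $E$ has potentially good reduction at $p$.

*Potentially multiplicative reduction.* Here the largest quotient of $T\otimes\mathbb Q_p$ on which $G_{\mathbb Q_p}$ acts through an abelian group is a line, with a character of order at most two. Since $H^2(\mathbb Q_p,T_\Lambda)=T_\Lambda(-1)_{G_{\mathbb Q_p}}$, this module becomes cyclic after inverting $p$. It is then killed by $\alpha=\gamma-(1+p)$ and by $\sigma_p^2-1$.

By (7) and the previous step, both $\alpha c$ and $(\sigma_p^2-1)c$ lie in $\Lambda$. Let $b$ be the image of $\alpha c$ in $\Lambda/\alpha$, which is a component of $\mathbb Z_p[G_{dp}]$. It is killed by $\sigma_p^2-1$, so it is a multiple of the norm element of $\langle\sigma_p^2\rangle$.

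Now replace $d$ by its multiple $d'=p^{2ep^k}-1$, where $e$ is the order of $p$ modulo $d$. Adding a prime $q$ to $S$ multiplies $z_S$ by the non-zero-divisor $\mathrm{Eul}_q(\sigma_q)$. It does the same to $\Lambda\delta_A$, since the new matrix is block triangular with diagonal blocks $A$ and $1-\mathrm{Frob}_q$ on $T_\Lambda(-1)$. So the analogue of $b$ at level $d'$ maps to a unit multiple of $b$.

The norm element of $\langle\sigma_p^2\rangle$ at level $d'$ maps to a multiple of $p^k$. As $k$ is arbitrary, $b=0$. Hence $c\in\Lambda$. ∎

## 4 Selmer groups and the weak main conjecture

In this section we convert Theorem 3.1 into a statement about Fitting ideals, and then prove Theorems 1.4(b) and 1.5.

### 4.1 Row operations

Let $K$ be abelian and unramified outside $S$. Let $R$ be a component of $\mathbb Z_p[G]$, with matrix $A$ and module $X$.

By (3) with $M=R[1/p]/R$, the module $X$ is the $R$-component of $H^1(\mathcal O_{K,S},E[p^\infty])^\vee$. It surjects onto the $R$-component of $\mathrm{Sel}_K^\vee$. Let $\mathcal N$ be the module of rows that map to zero there. A row $\rho$ over $R[1/p]$ lies in $\mathcal N$ exactly when $\rho\mathbf s\in R$ for every $\mathbf s\in R[1/p]^{n+1}$ that lifts a Selmer class. The determinant of any $n+1$ rows of $\mathcal N$ lies in the Fitting ideal of $\mathrm{Sel}_K^\vee$.

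For $\ell\neq p$, let $T_\ell$ be the largest torsion-free unramified quotient of $T(-1)$ at $\ell$. Then $\det(1-Z\,\mathrm{Frob}_\ell\mid T_\ell)=\mathrm{Eul}_\ell(Z)$. Put $\mathfrak a_\ell=(\tau-1:\tau\in\mathcal I_\ell)\subseteq R$. By local duality, $H^2(\mathbb Q_\ell,T_R)$ surjects onto
$$Y_\ell=\mathrm{coker}\big(1-\mathrm{Frob}_\ell\otimes\sigma_\ell\ \big|\ T_\ell\otimes R/\mathfrak a_\ell\big).$$
If $Y_\ell$ is cyclic, then $Y_\ell\cong R/J_\ell$ with $J_\ell=(\mathfrak a_\ell,\mathrm{Eul}_\ell(\sigma_\ell))$. We call $\ell$ *obstructed* for $R$ if $Y_\ell$ is not cyclic and $\mathfrak a_\ell\ne0$.

**Proposition 4.1.** Let $x$ be admissible. For $\ell\in S\setminus\{p\}$ let $v_\ell\in R+R\,\mathrm N_\ell/\mathrm{Eul}_\ell(\sigma_\ell)$, with $v_\ell\in R$ if $\ell$ is obstructed. Then
$$\Theta=\prod_\ell v_\ell\cdot\langle z,x\rangle$$
is an $R$-multiple of the determinant of $n+1$ rows of $\mathcal N$.

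*Proof.* Write $z=c\,\delta_A$ with $c\in R$, by Theorem 3.1. Cup product with a point $P\in E(K_p)$ is a natural map $H^1(\mathbb Z_S,T_M)\to M$, so it is given by an element of $X$. Let $\rho_P$ be a row representing it. Local points are orthogonal to Selmer classes, so $\rho_P\in\mathcal N$. Moreover,
$$\langle z,\log P\rangle=c\,\det\tbinom A{\rho_P}.$$

*The primes $\ell\neq p$.* If $\ell$ is obstructed or $Y_\ell=0$, then $v_\ell\in R$, and we keep it as a scalar. For each other $\ell$, choose a minimal presentation $Y_\ell=R^g/L_\ell$. Choose $\pi_\ell:R^n\to R^g$ lifting the map $H^2(\mathbb Z_S,T_R)\to Y_\ell$.

There is a $g\times g$ matrix $W_\ell$ over $R[1/p]$ with $\det W_\ell=v_\ell$ and $W_\ell L_\ell\subseteq R^g$.

- If $g=1$, take $W_\ell=v_\ell$. This works because $\mathrm N_\ell\mathfrak a_\ell=0$.
- If $g=2$, then $\mathfrak a_\ell=0$ and $L_\ell=\Phi R^2$ with $\det\Phi=\mathrm{Eul}_\ell(\sigma_\ell)$. Take $W_\ell=\mathrm{diag}(v_\ell\det\Phi,1)\,\Phi^{-1}$.

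The rows of $W_\ell\pi_\ell A$ lie in $\mathcal N$. Indeed, if $\mathbf s$ lifts a Selmer class, then $A\mathbf s\in R^n$ represents the image of that class under the connecting map to $H^2(\mathbb Z_S,T_R)$. Selmer classes are locally trivial at $\ell$, so $\pi_\ell A\mathbf s\in L_\ell$.

*The prime $p$.* If $x=\log P$, we use the row $\rho_P$ and nothing more. Otherwise we may assume $x=\alpha^{-1}\log P$, for a map $M=M(\alpha,\beta)\to E(K_p)$ as in Definition 2.3 with $(\alpha,\beta)\ne R$.

Since $H^0(K_p,T)=0$, the Kummer map defines a morphism $M[-1]\to\mathrm R\Gamma(K_p,T)$. Dualising it and using local duality gives
$$\mathrm R\Gamma(\mathbb Z_S,T_R)\to\mathrm R\Gamma(\mathbb Q_p,T_R)\to\mathrm{RHom}_R(M,R)[-1]=\big[R^2\xrightarrow{(\beta,-\alpha)}R\big].$$
Represent the composite by a chain map. This consists of rows $\rho_P,\rho_Q$ and a map $\pi_p:R^n\to R$ with
$$\pi_pA=\beta\rho_P-\alpha\rho_Q.$$
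The induced map $H^2(\mathbb Q_p,T_R)\to Y_p:=R/(\alpha,\beta)$ is dual to the injection $M_{\rm tor}\to E(K_p)_{\rm tor}$, so it is surjective.

*Conclusion.* By (4), $H^2(\mathbb Z_S,T_R)$ surjects onto the sum of the modules $Y_\ell$ just considered. By Nakayama's lemma, the maps $\pi_\ell$ are jointly surjective. After a change of basis of $R^n$, the $\pi_\ell A$ are therefore disjoint blocks of rows of $A$.

In $\binom A{\rho_P}$, replace $\pi_\ell A$ by $W_\ell\pi_\ell A$ for each $\ell\ne p$. This multiplies the determinant by $v_\ell$. If $x$ is not a logarithm, also replace the row $\beta\rho_P-\alpha\rho_Q$ by $-\rho_Q$. This divides the determinant by $\alpha$, since $\rho_P$ is the last row. All the rows now lie in $\mathcal N$. ∎

### 4.2 The proof of Theorem 1.4(b)

Suppose that $\ell$ is obstructed for a component $R$ with residue field $\mathbb F$. Then $Y_\ell\otimes\mathbb F$ has dimension two. So $\ell$ is a good prime, $\mathcal I_\ell$ maps trivially to $\mathbb F^\times$, and $\mathrm{Frob}_\ell\otimes\sigma_\ell$ is the identity on $E[p](-1)\otimes\mathbb F$.

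Since $\mathfrak a_\ell\ne0$, the order of $\mathcal I_\ell$ is divisible by $p$, and hence $\ell\equiv1\bmod p$. Raising $\mathrm{Frob}_\ell\otimes\sigma_\ell$ to the residue degree shows that $\widetilde E(k_v)[p]\cong(\mathbb Z/p)^2$. This contradicts Hypothesis 1.3(i).

So no prime is obstructed. By Lemma 2.2(a, b) and Proposition 2.4, each component of $\theta_K^\#$ is a sum of two elements to which Proposition 4.1 applies. Hence $\theta_K^\#$ lies in the Fitting ideal. ∎

### 4.3 The proof of Theorem 1.5

This argument is independent of the rest of the paper. The image of Galois in $\mathrm{Aut}(T)$ is $\mathrm{GL}_2(\mathbb Z_p)$. Take the primes $\ell\nmid pN$ whose Frobenius is trivial on $E[p]$ and which satisfy $\ell\not\equiv1\bmod p^2$. They have positive density.

For such a prime, $p^2$ divides $\#\widetilde E(\mathbb F_\ell)=\ell+1-a_\ell$, while $p\,\|\,\ell-1$. So $p\,\|\,a_\ell-2$. The Hecke relation shows that $\theta_K$ and $\theta_K^\#$ have augmentation
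$$\sum_{a=1}^{\ell-1}[a/\ell]^+=(a_\ell-2)\,L(E,1)/\Omega^+,$$
which has $p$-adic valuation exactly one.

Let $\mathcal S\subseteq H^1(\mathbb Q,E[p])$ be the $p$-Selmer group with no condition at $\ell$. The group $H^1(\mathbb Q_\ell,E[p])$ has dimension four. By Poitou–Tate duality, the image of $\mathcal S$ in it has half that dimension. So $\dim\mathcal S\ge2$.

At $\ell$, a class in $\mathcal S$ is a homomorphism $G_{\mathbb Q_\ell}\to(\mathbb Z/p)^2$. It becomes unramified over $K_v$, because $K_v/\mathbb Q_\ell$ is tame with ramification index divisible by $p$. Since $\ell$ is a good prime, it then satisfies the Kummer condition.

As $E(K)[p]=0$, restriction embeds $\mathcal S$ in $\mathrm{Sel}_K^G$. So $\mathrm{Sel}_K^\vee$ surjects onto $(\mathbb Z/p)^2$ with trivial action. Every element of its Fitting ideal therefore has augmentation divisible by $p^2$. ∎

**Remark 4.2.**

(a) The step in [BH] that appears to fail is the descent statement in Lemma 4.4(b). The square there involving the trace does not commute at ramified primes. In a totally ramified extension, the trace acts on $\widetilde E(k_v)$ as multiplication by the degree.

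(b) The same obstruction can arise at $p$. Suppose that $p\nmid N$, that $E(\mathbb Q_p)[p]\ne0$, and that $L(E,1)/\Omega^+$ is a unit. Let $K$ be the subfield of $F_{p^2}$ of degree $p$. The augmentation of $\theta_K$ is $((a_p-1)^2-p)L(E,1)/\Omega^+$, which has valuation one.

The $p$-Selmer group relaxed at $p$ again has dimension at least two. Since $p$ is anomalous, the norms from $E(K_v)$ lie in $pE(\mathbb Q_p)$ [Ma, §4]. By local duality the relaxed group embeds in $\mathrm{Sel}_K^G$, and the containment fails. We have not exhibited a curve with these properties.

## 5 Exceptional zeros and the order of vanishing

In this section we examine the matrix of Proposition 4.1 modulo powers of $I$.

### 5.1 Split multiplicative primes

**Lemma 5.1.** In Proposition 4.1, suppose that $R$ is principal. Let $\Sigma\subseteq S$ be a set of split multiplicative primes such that:

- $v_\ell$ has augmentation zero for $\ell\in\Sigma\setminus\{p\}$;
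- if $p\in\Sigma$, then $x=\log P$ with $P\in\widehat E(K_p)$, and $\mathrm{Tr}_{K/\mathbb Q}x=0$.

Then $\Theta\in I^{r+|\Sigma|}$.

*Proof.* We write $I$ for $IR$. The Selmer group in $H^1(\mathbb Z_S,T)=\mathrm{Hom}_R(X,\mathbb Z_p)$ is saturated of rank $r$. A basis $y_1,\dots,y_r$ gives a surjection $X\to\mathbb Z_p^r$. It factors through $\mathrm{Sel}_K^\vee$, because restriction preserves Selmer classes. Let $X_0$ be its kernel.

Choose a basis $e_1,\dots,e_{n+1}$ of $R^{n+1}$ in which $e_i$ lifts $y_i$ for $i\le r$. The rows that map into $X_0$ form the module $\mathcal N_0=I^{\oplus r}\oplus R^{n+1-r}$, and $\mathcal N\subseteq\mathcal N_0$. If a square matrix has all its rows in $\mathcal N_0$, and $k$ of them in $I\mathcal N_0$, then its determinant lies in $I^{r+k}$. So it suffices to show that each $\ell\in\Sigma$ contributes a scalar in $I$ or a row in $I\mathcal N_0$.

At $\ell\in\Sigma$, Tate uniformisation gives an exact sequence $0\to\mathbb Z_p(1)\to T\to T^-\to0$ with $T^-=\mathbb Z_p$. Kummer classes come from $\mathbb Z_p(1)$, so
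$$y_i\mapsto0\quad\text{in }H^1(\mathbb Q_\ell,T^-).\tag{8}$$

First let $\ell\ne p$. The ideal $v_\ell J_\ell$ is integral and has augmentation zero, so $v_\ell J_\ell\subseteq I$. If $Y_\ell=0$, this says that $v_\ell\in I$. Otherwise it shows that the row $v_\ell\pi_\ell A$ has entries in $I$.

For $i\le r$, the vector $Ae_i$ represents the image of $y_i$ under the connecting map to $H^2(\mathbb Z_S,T_I)$. By (8), this image dies in $H^2(\mathbb Q_\ell,T^-\otimes I)=Y_\ell\otimes I=I/J_\ell I$. Hence $\pi_\ell Ae_i\in J_\ell I$ and $v_\ell\pi_\ell Ae_i\in I^2$. So the row lies in $I\mathcal N_0$.

Now let $\ell=p$. Since $H^2(\mathbb Q_p,\mathbb F_p)=0$, the functor $M\mapsto H^1(\mathbb Q_p,T^-\otimes M)$ is right exact. It therefore equals $Z\otimes_RM$, where $Z=H^1(\mathbb Q_p,T^-\otimes R)$.

The point $P$ comes from a principal unit, so cup product with it factors through a map $\lambda:Z\to R$. The norm of that unit has logarithm zero. So the norm element of $G$ kills $\lambda$, which means $\lambda(Z)\subseteq I$.

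The identity of $X$ is a class in $H^1(\mathbb Z_S,T_X)$. Let $\omega$ be its image in $Z\otimes X$. Then $\rho_P$ represents $(\lambda\otimes1)\omega$. By (8), $\omega$ vanishes in $Z\otimes X/X_0$, so $(\lambda\otimes1)\omega\in IX_0$. We may therefore choose $\rho_P\in I\mathcal N_0$. ∎

### 5.2 The proof of Theorem 1.4(a)

We may take $K=F_m$ and work with $\theta_m^\#$. We must show that each component $R$ of it is integral, and that the principal one lies in the stated power of $I$.

Let $\Pi$ consist of the primes obstructed for $R$, together with $p$ if $p\mid m$. We make one exception, and omit $p$ if $R$ is principal and $p$ is split multiplicative. In that case $x_0=p(p-\sigma_p)^{-1}\nu\in pW$. So by Proposition 2.4(b), the $R$-component of $x_0+x_1$ is the logarithm of a point of $\widehat E(K_p)$.

For $\ell\in\Pi\setminus\{p\}$, write $u_\ell=u'_\ell+\mathrm N_\ell u''_\ell/\mathrm{Eul}_\ell(\sigma_\ell)$ with $u'_\ell,u''_\ell\in R$. If $p\in\Pi$, write $x_0+x_1=x_1+\mathrm N_p(x_0/|\mathcal I_p|)$. Expanding Lemma 2.2(a) gives, in $R[1/p]$,
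$$\theta_m^\#=\sum_{D\subseteq\Pi}\mathrm N_D\Theta_D,\qquad\mathrm N_D=\prod_{\ell\in D}\mathrm N_\ell,$$
where $D$ records the primes at which the second summand is chosen.

Let $K_D$ be the largest subfield of $F_m$ unramified at $D$, and let $R_D$ be the image of $R$ in its group ring. The term $\mathrm N_D\Theta_D$ depends only on the image of $\Theta_D$ in $R_D[1/p]$. If $R_D\ne0$, Proposition 4.1 applies to this image, for the following reasons.

- The primes in $D\setminus\{p\}$ are unramified in $K_D$.
- The factors at the primes in $\Pi\setminus(D\cup\{p\})$ are integral.
- The remaining primes different from $p$ are unobstructed.
- The local element is admissible. It is a trace of $x_1$, or a trace of $x_0$ from $F_d$ to a subfield, or a logarithm.

Hence the image lies in $R_D$, which proves integrality.

If $R$ is principal, first take out the factors $u_\ell\in I^2$ for $\ell\in C$, by Lemma 2.2(d). No split multiplicative prime lies in $\Pi$. By Lemma 2.2(c), Lemma 5.1 therefore applies with $\Sigma$ the set of all such primes dividing $m$. So the image of $\Theta_D$ lies in $I^{r+\mathrm{sp}(m)+2|C|}R_D$. Multiplication by $\mathrm N_D$ is an $R$-linear map $R_D\to R$, and the theorem follows. ∎

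## A An algebraic lemma

**Lemma A.1.** Let $B$ be a Noetherian local ring with residue field $\kappa$. Let $A$ be an $n\times(n+1)$ matrix over $B$, and let $U_i$ and $\rho_i$ $(1\le i\le s)$ be columns and rows. Suppose that, for all non-zero vectors $v,v^*$ over $\bar\kappa$ with $Av=0$ and $v^*A=0$, some $i$ has $(v^*U_i)(\rho_iv)\ne0$.

If a matrix $A(\varepsilon)$ over $B[[\varepsilon]]$ is congruent to $A-\sum\varepsilon_iU_i\rho_i$ modulo $(\varepsilon)^2$, then its kernel is generated by $\delta=\delta_{A(\varepsilon)}$.

*Proof.* Cramer's rule gives
$$(\rho\delta)\,x=(\rho x)\,\delta\tag{9}$$
for every row $\rho$ and every $x\in\ker A(\varepsilon)$. Let $c$ be the dimension of the cokernel of $A$ over $\kappa$. If $c=0$, some entry of $\delta$ is a unit, and (9) gives the result.

Let $c\ge1$. Over $\kappa[[\varepsilon]]$, row and column operations reduce $A(\varepsilon)$ to the sum of an identity matrix and a $c\times(c+1)$ matrix. The latter has no constant term, and its linear part is
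$$L(\varepsilon)=-\sum\varepsilon_iU_i\rho_i:\ \ker A_\kappa\to\mathrm{coker}\,A_\kappa.$$

For a fixed $v^*\ne0$, the hypothesis says that $v^*L(\varepsilon)=0$ imposes $c+1$ independent linear conditions on $\varepsilon\in\bar\kappa^s$. The line through $v^*$ varies in $\mathbb P^{c-1}$. So the locus where $L(\varepsilon)$ is not surjective has codimension at least two, and the maximal minors of $L(\varepsilon)$ have no common factor. Taking initial forms, the entries of $\delta$ have no common factor in $\kappa[[\varepsilon]]$.

Hence there are rows $\rho,\rho'$ such that $\rho\delta,\rho'\delta$ is a regular sequence in $\kappa[[\varepsilon]]$. By flatness, it is a regular sequence in $B[[\varepsilon]]$ [Mat, Cor. to Thm. 22.5]. By (9), $(\rho\delta)(\rho'x)=(\rho x)(\rho'\delta)$, so $\rho x=a\cdot\rho\delta$ for some $a$. Applying (9) once more gives $x=a\delta$. ∎
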